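# Condensation in preferential attachment trees with neighbourhood influence: the sharp threshold and the fine structure of the condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase diagram of the Fountoulakis–Iyer tree for all bounded measurable fitness kernels. Under regular variation we then describe the condensate. It has a Gamma profile and is carried by vertices that arrived at polylogarithmic times. The largest degree is of order $n/\log\log n$ and has an explicit Fréchet limit. Nevertheless, almost surely, a single vertex holds asymptotically the whole condensate along a random sequence of times. To our knowledge, these results on the condensate are new even for the Bianconi–Barabási tree.

## 1. Model, previous work and results

Let $(S,\mathcal S,\mu)$ be a probability space. Let $h:S\to[0,H]$ and $g:S^2\to[0,H]$ be measurable, with $\int h\,d\mu>0$. The tree $\mathcal T_0$ is a single vertex $0$ with weight $W_0\sim\mu(\cdot\mid h>0)$. In $\mathcal T_n$, vertex $v$ has fitness
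$$f_v(n)=h(W_v)+\sum_{u\text{ child of }v}g(W_v,W_u).$$
Vertex $n+1$ chooses parent $v$ with probability $f_v(n)/Z_n$, where $Z_n=\sum_v f_v(n)$, and receives an independent weight with law $\mu$.

Let $v^-$ be the parent of $v$, let $d_v(n)$ be its number of children, and put $\Delta_n=\max_v d_v(n)$. Define
$$\Xi^{(2)}_n(B)=\#\{1\le v\le n:(W_{v^-},W_v)\in B\},\qquad \Xi_n(A)=\Xi_n^{(2)}(A\times S).$$
The parameters of the model are
$$a(x)=\int g(x,y)\,\mu(dy),\qquad d\nu=h\,d\mu,\qquad \gamma=\operatorname{ess\,sup}_\nu a,\qquad m(s)=\int\frac{d\nu}{s-a}\quad(s\ge\gamma),$$
$$\lambda=\inf\{s>\gamma:m(s)\le1\},\qquad d\pi=\frac{d\nu}{\lambda-a},\qquad \omega=1-m(\lambda).$$
If $m(\gamma)\ge1$, then $m(\lambda)=1$ and $\omega=0$. Otherwise $\lambda=\gamma$ and $\omega>0$. In both cases $\lambda>0$. The Bianconi–Barabási (BB) tree is the case $g(x,y)=h(x)=x$.

### Previous work

Fountoulakis and Iyer [9] take $S$ to be an interval. They assume that $g$ is a continuous function of finitely many bounded measurable functions of $x$ and of $y$. Put $g^*=\int\sup_x g(x,y)\,\mu(dy)\ge\gamma$. They prove strong laws for $Z_n$, the edge weights and the degrees in two cases:

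* $m(s)=1$ for some $s>g^*$;
* $m(g^*)<1$, one weight $x^*$ maximises $g(\cdot,y)$ for almost every $y$, and a further separation condition holds. In this case condensation occurs.

Kernels not depending on $y$ were treated in [3, 8, 10].

The strongest results we know on the condensate of the BB tree are those of Dereich, Mailler and Mörters [6]. Under regular variation they prove $\Delta_n/n\to0$ in probability ("the winner does not take it all"). They also prove a Poisson limit for the largest degrees in a continuous-time embedding, with a random normalisation. They leave open the precise growth of that embedding and the composition of the condensate, so they obtain no order of magnitude for $\Delta_n$ in terms of $n$.

The extension of their Poisson limit in [11] assumes purely exponential growth, which fails here by Theorem 2(d). A quantitative description of the condensate was already asked for in [3]. A universal Gamma profile was conjectured in [7]. It was proved there for Kingman's deterministic model, and in [5] for a network with deterministic normalisation.

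### New results

For $x=(x_0,x_1,\dots)$, write $s_l(x)=h(x_0)+\sum_{i=1}^l g(x_0,x_i)$.

**Theorem 1.** For all bounded measurable $g,h$ as above, each of the following limits holds almost surely.

1. $Z_n/n\to\lambda$.
2. If $\omega=0$, then $\Xi_n^{(2)}(B)/n\to(\pi\otimes\mu)(B)$ for each measurable $B\subset S^2$. If $\omega>0$, the same holds for $B\subset\{a\le\gamma-\varepsilon\}\times S$, and
$$\lim_{\varepsilon\downarrow0}\lim_{n\to\infty}\Xi_n(a>\gamma-\varepsilon)/n=\omega .$$
3. The proportion of vertices with weight in $A\in\mathcal S$ and at least $l$ children tends to
$$\int 1_A(x_0)\prod_{i<l}\frac{s_i}{s_i+\lambda}\,d\mu^{\otimes(l+1)}.$$

Thus condensation occurs exactly when $m(\gamma)<1$. The quantity $g^*$ plays no role, and the critical case is included.

For example, let $\mu$ be uniform on $[0,1]$, $h\equiv c$, and $g(x,y)=(1-\sqrt x)(1+\cos 2\pi(x-y))$. Condensation occurs exactly when $c<1/2$. Neither case of [9] applies for $c\le1/2$, or for $c$ slightly above $1/2$.

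For the second theorem suppose $\omega>0$. Multiplying $g$ and $h$ by a constant, we may take $\gamma=1$. Put $\delta=1-a$ and $\delta_v=\delta(W_v)$. We assume
$$V(\varepsilon):=\nu(\delta\le\varepsilon)\ \text{ is regularly varying at }0\text{ with index }\alpha>1. \tag{RV}$$
For the BB tree this is the hypothesis of [6]. Put
$$k(t)=\int e^{-\delta t}\,d\nu,\qquad \Gamma_\alpha(x)=\frac1{\Gamma(\alpha)}\int_0^x u^{\alpha-1}e^{-u}\,du .$$
Let $N(t)$ be the number of births by time $t$ when each vertex reproduces at a rate equal to its fitness.

**Theorem 2.** Assume $\omega>0$, $\gamma=1$ and (RV).

**(a) Profile and arrival times.** For $x,y\in(0,\infty]$, not both infinite,
$$\frac1n\sum_v d_v(n)\,1\Big\{\delta_v\le\frac{x}{\log n},\ v\le(\log n)^y\Big\}\ \xrightarrow{\ \mathbb P\ }\ \omega\,\Gamma_\alpha(x)\Big(1-(\alpha/y)^{\alpha-1}\Big)^+ .$$

**(b) Largest degrees.** Let $\kappa=\omega(\alpha-1)/\alpha$. The point process $\{d_v(n)\log\log n/n\}_v$ converges in law on $(0,\infty]$ to a Poisson process with intensity $\kappa x^{-2}dx$. In particular,
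$$\mathbb P\Big(\Delta_n\le \frac{xn}{\log\log n}\Big)\to e^{-\kappa/x}\qquad(x>0).$$

**(c) The winner takes all infinitely often.** Almost surely,
$$\liminf_n\Delta_n/n=0,\qquad \limsup_n\Delta_n/n=\omega .$$

**(d) Growth.** Almost surely $N(t)=e^t t^{-\alpha+o(1)}$. Moreover,
$$\frac{t\,N(t)}{e^t\,k(t)\,(\log t)\,N(\log t)}\ \xrightarrow{\ \mathbb P\ }\ \frac{\alpha^{1-\alpha}}{\omega(\alpha-1)} .$$
Consequently, if $\ell_i$ is the $i$-fold iterated logarithm of $t$, then for each fixed $l\ge 1$,
$$N(t)=e^t k(t)\,\ell_l^{\,o_{\mathbb P}(1)}\prod_{i=1}^l \ell_i k(\ell_i).$$

By (c), the non-extensivity theorem of [6] cannot be strengthened to almost sure convergence.

The proof of Theorem 1 adapts the bootstrap of Dereich and Ortgiese [8]. For Theorem 2, the embedding, the control of ratios of birth times and the critical index $j_t$ follow [6]. The main new steps are an almost sure representation of the condensate (Proposition 6) and a self-consistency relation between times $t$ and $\log t$ (Section 5).

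## 2. Proof of Theorem 1

Vertices with $h=0$ have no children, and almost surely no vertex has both $h>0$ and $a>\gamma$. We may therefore set $g(x,\cdot)=0$ on $\{h=0\}\cup\{a>\gamma\}$. Then $0\le a\le\gamma$ everywhere. We keep this convention throughout.

**Lemma 3.** Let $c<1$, and let real sequences satisfy $X_n=\sum_{i<n}D_i+o(n)$. If $D_n\ge b+cX_n/n-o(1)$, then $\liminf X_n/n\ge b/(1-c)$. The symmetric statement holds for upper bounds.

*Proof.* Put $Y_n=\sum_{i<n}D_i-n(b-\varepsilon)/(1-c)$. For large $n$ we have $Y_{n+1}\ge(1+c/n)Y_n$, so $Y_n\ge-O(n^c)$. Let $\varepsilon\downarrow0$. For upper bounds, change signs. ∎

We repeatedly use that a martingale with bounded increments is $o(n)$ almost surely. Let $Z_n(A)=\sum_{v:W_v\in A}f_v(n)$. Then
$$Z_n(A)=n\nu(A)+\int_A a\,d\Xi_n+o(n),\qquad \Xi_n(A)=\sum_{i<n}\frac{Z_i(A)}{Z_i}+o(n). \tag{1}$$
Let $L=\liminf Z_n/n$ and $U=\limsup Z_n/n$, so that $\nu(S)\le L\le U\le 2H$. If $a_1\le a\le a_2$ on $A$, then (1) and Lemma 3 give, almost surely for all $s$,
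$$\liminf\frac{\Xi_n(A)}n\ge\frac{\nu(A)}{s-a_1}\quad\text{if }s>\max(U,a_1),\qquad \limsup\frac{\Xi_n(A)}n\le\frac{\nu(A)}{s-a_2}\quad\text{if }a_2<s<L. \tag{2}$$

Put $U'=\max(U,\gamma)$. Cut any given $A$ according to dyadic intervals of values of $a$; this involves only countably many sets. Refine the partition and then let $s\downarrow U'$. For continuous $\varphi\ge0$ we obtain
$$\liminf\frac1n\int_A\varphi(a)\,d\Xi_n\ge\int_A\frac{\varphi(a)}{U'-a}\,d\nu. \tag{3}$$
Taking $A=S$ and $\varphi=1$ gives $m(U')\le1$, so $U'\ge\lambda$.

Suppose $U'>\lambda$. Then $U=U'>\gamma$ and $m(U)<1$. By (1), and (3) with $\varphi(a)=\gamma-a$,
$$U\le\nu(S)+\gamma-\int\frac{\gamma-a}{U-a}\,d\nu=\gamma+(U-\gamma)m(U)<U,$$
a contradiction. Hence $U'=\lambda$, and $\liminf\Xi_n(A)/n\ge\pi(A)$.

*Case $\omega=0$.* Applying this bound also to $A^c$ gives $\Xi_n(A)/n\to\pi(A)$. Uniform approximation by simple functions extends this to bounded measurable test functions. By (1), $Z_n/n\to\nu(S)+\int a\,d\pi=\lambda$.

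*Case $\omega>0$.* Here $U\le\lambda=\gamma$. Suppose $L<\gamma$, and take $0<s'<s<L$. By (1) and the upper bound in (2),
$$L-s'\ge\nu(S)-\limsup\frac1n\int(s'-a)^+d\Xi_n\ge\nu(S)-\int_{\{a<s'\}}\frac{s'-a}{s-a}\,d\nu\ge\nu(a\ge L)>0 .$$
Letting $s'\uparrow L$ gives a contradiction. So $Z_n/n\to\gamma$. Now (2) gives $\Xi_n(A)/n\to\pi(A)$ for $A\subset\{a\le\gamma-\varepsilon\}$. Since $m(\gamma)<\infty$, we have $\nu(a=\gamma)=0$, and so $1-\pi(a\le\gamma-\varepsilon)\downarrow\omega$.

In both cases $\Xi_n^{(2)}(B)=\int\mu(B_x)\,\Xi_n(dx)+o(n)$, where $B_x$ is the section of $B$ at $x$. This proves parts 1 and 2.

For part 3, record for each vertex its weight and the weights of its first $l$ children. Let $Q^+_{l,n}$ and $Q_{l,n}$ be the counting measures of these vectors over vertices with at least $l$, respectively exactly $l$, children. Put $d\zeta_l=\prod_{i<l}\frac{s_i}{s_i+\lambda}\,d\mu^{\otimes(l+1)}$. We show by induction that $Q^+_{l,n}(B)/n\to\zeta_l(B)$ for each measurable $B$.

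The case $l=0$ is the strong law of large numbers. If the claim holds for $l$, then
$$Q_{l,n}(B)=n\zeta_l(B)-\sum_{i<n}Z_i^{-1}\int_B s_l\,dQ_{l,i}+o(n).$$
Apply Lemma 3, with $c\le0$, on sets where $s_l$ is nearly constant. This gives $Q_{l,n}(B)/n\to\int_B\frac{\lambda}{\lambda+s_l}\,d\zeta_l$. The conditional mean increment of $Q^+_{l+1,n}(B')$ is therefore
$$Z_n^{-1}\int s_l(x)\,\mu(B'_x)\,Q_{l,n}(dx)\to\zeta_{l+1}(B'),$$
which completes the induction. ∎

## 3. Continuous time

From now on the hypotheses of Theorem 2 hold. The letter $C$ denotes deterministic constants.

### 3.1 Regular variation

We use the following facts from [2, Chapter 1]. Let $u$ be a regularly varying function or sequence of index $\rho$.

* $u(cx)/u(x)\to c^\rho$, locally uniformly in $c>0$.
* Potter's bounds: for each $\varepsilon>0$ and all large $x,y$, $u(y)/u(x)\le2\max\{(y/x)^{\rho+\varepsilon},(y/x)^{\rho-\varepsilon}\}$.
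* If $\rho<-1$, then $\int_x^\infty u=O(xu(x))$. If $\rho=-1$ and the tail integral is finite, then it is slowly varying and $xu(x)=o(\int_x^\infty u)$.

Karamata's Abelian theorem gives $k(t)\sim\Gamma(\alpha+1)V(1/t)=t^{-\alpha+o(1)}$. Also $k$ is decreasing and $\int_0^\infty k=1-\omega$.

Let $\varphi$ be piecewise continuous, with $0\le\varphi(x)\le Cx^{-q}e^{-cx}$ for some $c>0$ and $q<\alpha$. Then
$$\frac1{k(t)}\int\varphi(t\delta)\,d\nu\to\langle\varphi\rangle:=\frac1{\Gamma(\alpha)}\int_0^\infty\varphi(x)x^{\alpha-1}dx. \tag{4}$$
Indeed, $V(x/t)/k(t)\to x^\alpha/\Gamma(\alpha+1)$, and Potter's bounds control the contributions near $0$ and $\infty$.

Let $\varrho=\sum_{l\ge1}k^{*l}$. Among $l$ numbers with sum $t$, one is at least $t/l$. Hence
$$k^{*l}(t)\le l(1-\omega)^{l-1}k(t/l)\le Cl^{\alpha+2}(1-\omega)^{l-1}k(t).$$
This gives the standard subexponential renewal bound (compare [4])
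$$\varrho\le Ck,\qquad 1+\int_0^\infty\varrho=1/\omega. \tag{5}$$

### 3.2 The embedding

Take independent *packages* $\mathcal P_v=(E_{v,i},W_{v,i})_{i\ge1}$, $v\ge0$. All their entries are independent, with $E_{v,i}\sim\mathrm{Exp}(1)$ and $W_{v,i}\sim\mu$.

Vertices are numbered in order of their birth times $0=\tau_0<\tau_1<\cdots$. The $i$th child of $v$ has weight $W_{v,i}$. It is born a time $E_{v,i}/s_{i-1}(W_v,W_{v,1},\dots)$ after the previous child of $v$, or after $\tau_v$ if $i=1$. By memorylessness, the jump chain is $(\mathcal T_n)$, and $N(t)$ has intensity $Z(t):=Z_{N(t)}$. Comparison with a Yule process shows that $N(t)$ has all moments.

Call $\Lambda_v=(W_v,\mathcal P_v)$ the *life* of $v$. A *generic* life $\Lambda$ has a weight with law $\mu$ and an independent package. The law of $\Lambda_0$ has bounded density with respect to the generic law. Lives are dependent, because the weight of a vertex belongs to its parent's package. For $v\ge1$ put
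$$\mathcal H_v=\sigma(\mathcal T_{v-1},\tau_1,\dots,\tau_v,v^-),\qquad \mathcal G_v=\sigma(W_0,\mathcal P_0,\dots,\mathcal P_{v-1})\supset\mathcal H_v\vee\sigma(W_v),$$
where the trees carry their weights. We use two independence properties:

* **(I1)** $\Lambda_v$ is generic and independent of $\mathcal H_v$.
* **(I2)** $\mathcal P_v$ is independent of $\mathcal G_v$.

The second is immediate. For the first, consider the event that $v$ is the $i$th child of $w$. On it, $\Lambda_v=(W_{w,i},\mathcal P_v)$. Neither this event nor, on it, the variables generating $\mathcal H_v$ depend on $(W_{w,i},\mathcal P_v)$.

**Lemma 4.** Let $1<q\le2$. For $v\ge1$ let $Y_v=\Phi_v(\Lambda_v)\ge0$, where $\Phi_v$ is an $\mathcal H_v$-measurable random function. Then
$$\mathbb E\Big|\sum_v\big(Y_v-\mathbb E[Y_v\mid\mathcal H_v]\big)\Big|^q\le C\sum_v\mathbb E Y_v^q$$
for finite sums and for almost surely convergent series.

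*Proof.* By (I2), $Y'_v:=\mathbb E[Y_v\mid\mathcal G_v]$ is measurable with respect to $\mathcal H_v\vee\sigma(W_v)\subset\mathcal H_{v+1}$. So $Y_v-Y_v'$ are martingale differences for $(\mathcal G_{v+1})$, and $Y'_v-\mathbb E[Y_v\mid\mathcal H_v]$ are martingale differences for $(\mathcal H_{v+1})$. Apply to each the von Bahr–Esseen inequality $\mathbb E|\sum D_v|^q\le2\sum\mathbb E|D_v|^q$ for martingale differences [1]. For series, use Fatou's lemma. ∎

### 3.3 One life

Let $F(u)$ and $D(u)$ be the fitness and the number of children at age $u$, both set to zero for $u<0$. Write $\mathbb E_x$ when the weight is $x$. The process $F$ jumps at rate $F$, and its jumps have mean $a$. So $M(u)=e^{-au}F(u)$ is a nonnegative martingale. Let $\xi$ be its limit, and put
$$X(t)=\xi e^{-\delta t}.$$
A subscript $v$ refers to the life $\Lambda_v$.

**Lemma 5.**

1. $\mathbb E_x\xi=h(x)$, and $\mathbb E_x\xi^q\le Ch(x)$ for $1\le q\le2$. If $a(x)\ge\frac12$, the bound also holds for $q=\frac12$.
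2. For $Y\in\{F,D\}$ we have $\mathbb E\sup_u(e^{-u}Y(u))^2\le C$, and for $u_0\ge1$,
$$\mathbb E\sup_{u\ge u_0}|e^{-u}Y(u)-X(u)|\le Ck(u_0)/u_0 .$$

*Proof.* The jumps of $F$ have second moment at most $Ha$. Hence $M$ is bounded in $L^2$, and
$$\mathbb E_x(\xi-M(u))^2\le\int_u^\infty e^{-2ar}\,Ha\,he^{ar}\,dr\le Hhe^{-au}.$$
This gives part 1 for $1\le q\le2$. If $h>0$ and $u_1\sim\mathrm{Exp}(h)$ is the age at the first birth, then $\mathbb E_x[\xi\mid u_1]=(h+a)e^{-au_1}$. Jensen's inequality gives $\mathbb E_x\xi^{1/2}\le Ch/(h+a/2)$.

By Doob's inequality, $\mathbb E\sup M^2\le C$ and
$$\mathbb E_x\sup_{u\ge u_0}|e^{-u}F(u)-X(u)|^2\le Ce^{-(2\delta+a)u_0}\le Ce^{-u_0}.$$
This proves part 2 for $F$.

Next, $D(u)=\int_0^uF+Q(u)$, where $Q$ is a martingale with $\mathbb E_xQ(u)^2\le He^u$. Doob's inequality on unit intervals gives $\mathbb E\sup_{u\ge u_0}e^{-2u}Q(u)^2\le Ce^{-u_0}$ for all $u_0\ge0$. Since $e^{-u}\int_0^uF\le\sup M$, the second moment bound follows.

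Finally, write $F(r)=e^{ar}\xi+e^{ar}(M(r)-\xi)$. We have
$$\mathbb E\sup_{u\ge u_0}e^{-u}\int_0^ue^{ar}|M(r)-\xi|\,dr\le C\int_0^\infty e^{r/2-\max(r,u_0)}dr\le Ce^{-u_0/2}.$$
Considering $a\ge\frac12$ and $a<\frac12$ separately gives
$$\Big|e^{-u}\int_0^ue^{ar}dr-e^{-\delta u}\Big|\le2\delta e^{-\delta u}+2e^{-u/2}.$$
By (4), $\int\delta e^{-\delta u_0}d\nu\le Ck(u_0)/u_0$. This completes the proof. ∎

Weights with $a<\frac12$ contribute only exponentially small terms to the moments of $X(t)$. Hence
$$\mathbb EX(t)=k(t),\qquad \mathbb EX(t)^{1/2}+\mathbb EX(t)^2\le Ck(t). \tag{6}$$

### 3.4 Birth times

Put
$$z(t)=e^{-t}Z(t),\qquad b_v=e^{-\tau_v},\qquad R(J)=\sum_{v>J}b_v.$$
Births have mean intensity $\mathbb EZ(t)$. By (I1), $\mathbb Ez=k/\mu(h>0)+k*\mathbb Ez$, so $\mathbb Ez=\varrho/\mu(h>0)\le Ck$. Thus $\mathbb E\sum_v b_v<\infty$, and for $\sigma\ge1$,
$$\mathbb E\sum_{\tau_v>\sigma}b_v=\int_\sigma^\infty\mathbb Ez\le C\sigma k(\sigma),\qquad \mathbb E\sum_{\tau_v>\sigma}b_v^2\le Ce^{-\sigma}. \tag{7}$$
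By (I1) again, every nonnegative function $\Psi$ of a life satisfies
$$\mathbb E\sum_{v\ge0}b_v\Psi(\Lambda_v)\le C\,\mathbb E\Psi(\Lambda). \tag{8}$$

Given the jump chain, the increments $\tau_{i+1}-\tau_i$ are independent exponentials with means $1/Z_i$. By Theorem 1, $1/Z_i\sim1/i$, so $\tau_n-\sum_{i<n}1/Z_i$ converges almost surely. Therefore, almost surely,
$$(b_v)\text{ is regularly varying with index }-1,\qquad R\text{ is slowly varying},\qquad Jb_J=o(R(J)). \tag{9}$$
In particular $\tau_n\sim\log n$ and $z(t)\sim e^{-t}N(t)\sim N(t)b_{N(t)}$. Since $N(t+1)/N(t)$ stays bounded, also $z(t+u)\sim z(t)$ uniformly in $u\in[0,1]$.

## 4. An almost sure description of the condensate

Define
$$p_v(t)=b_vX_v(t),\qquad P(t)=\sum_{v\ge0}p_v(t).$$
The function $P$ is decreasing, and $\mathbb EP(t)\le Ck(t)$ by (8).

**Proposition 6.** There is $\theta>0$ such that the following hold almost surely.

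1. $P(t)=k(t)t^{o(1)}$, $\;e^{-t}N(t)\sim P(t)/\omega$, and $nb_n\sim P(\log n)/\omega$.
2. There are numbers $\omega_n\to\omega$ and vertex sets $\mathcal C_n$, containing all $v\le\exp((\log n)^{1/3})$ for large $n$, such that
$$\sum_v\Big|\frac{d_v(n)}n1_{\mathcal C_n}(v)-\omega_n\frac{p_v(\log n)}{P(\log n)}\Big|+\max_{v\notin\mathcal C_n}\frac{d_v(n)}n=O\big((\log n)^{-\theta}\big).$$

*Proof.* **Step 1: the rough size of $P$.** Let $J=\lceil t/k(t)\rceil$. By Lemma 4 and (6), $\sum_{v=1}^JX_v(t)\ge Jk(t)/2$ except with probability $O(1/t)$. By Borel–Cantelli and (9), along powers of two we eventually have
$$P(t)\ge Jb_J\,k(t)/2=k(t)t^{o(1)}.$$
Markov's inequality and Borel–Cantelli give the matching upper bound. Monotonicity extends both bounds to all $t$.

Call a quantity indexed by $t$ *negligible* if its absolute mean is $O(k(t)t^{-\theta})$ for some $\theta>0$. Along powers of two, it is then almost surely $O(P(2t)t^{-\theta/2})$. In the rest of the proof, $\sigma=\sqrt t$.

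**Step 2: individual vertices.** Put
$$\Omega_t=\sum_v\sup\{|p_v(s)-p_v(s')|:\ s,s'\ge t/4,\ |s-s'|\le\sigma\}\le\sigma\sum_vb_v\xi_v\delta_ve^{-\delta_vt/4}.$$
By (8) and (4), its mean is at most $C\sigma k(t)/t$, so it is negligible. We claim that for $Y\in\{F,D\}$,
$$\sum_v\sup_{s\ge t/2}\big|e^{-s}Y_v(s-\tau_v)1\{\tau_v\le\sigma\}-p_v(s)\big|\quad\text{is negligible.} \tag{10}$$
The terms with $\tau_v>\sigma$ have total mean at most $Ck(t)\sigma k(\sigma)$, by (I1) and (7). This suffices because $\alpha>1$.

For the other terms, put $u=s-\tau_v\ge t/4$, so that $e^{-s}Y_v(s-\tau_v)=b_ve^{-u}Y_v(u)$. By Lemma 5 and (8), replacing this by $p_v(u)$ has total mean cost $O(k(t)/t)$. Replacing $p_v(u)$ by $p_v(s)$ then costs at most $\Omega_t$. This proves (10).

Also,
$$\sup_{v:\tau_v>\sigma}\ \sup_s e^{-s}D_v(s-\tau_v)\quad\text{is negligible,} \tag{11}$$
since its second moment is at most $Ce^{-\sigma}$ by Lemma 5 and (7).

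**Step 3: a pathwise renewal equation.** For $s\ge\sigma$ let $A(s)=e^{-s}\sum_{\tau_v\le\sigma}F_v(s-\tau_v)$. Then
$$z(s)=A(s)+\mathcal E(s)+\int_\sigma^sk(s-r)z(r)\,dr,$$
where
$$\mathcal E(s)=\sum_{\sigma<\tau_v\le s}\big(e^{-s}F_v(s-\tau_v)-b_vk(s-\tau_v)\big)+\int_{(\sigma,s]}e^{-r}k(s-r)\,\big(dN(r)-Z(r)dr\big).$$
Apply Lemmas 4 and 5 to the sum, and the martingale isometry to the integral. By (7), $\mathbb E\,\mathcal E(s)^2\le Ce^{-\sigma}$. Solving the renewal equation gives
$$z(s)=(A+\mathcal E)(s)+\int_\sigma^s\varrho(s-r)(A+\mathcal E)(r)\,dr .$$
We estimate this uniformly over integers $s\in[t,2t]$.

* The terms involving $\mathcal E$ have total absolute mean at most $Cte^{-\sigma/2}$, which is negligible.
* Since $A\le z$, (5) gives $\int_\sigma^{t/2}\varrho(s-r)A(r)\,dr\le Ck(t)\int_\sigma^\infty z$. This is negligible by (7).
* In the remaining terms, (10) lets us replace $A$ by $P$.
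* Splitting at $r=s-\sigma$,
$$\Big|\int_{t/2}^s\varrho(s-r)P(r)\,dr-P(s)\int_0^\infty\varrho\Big|\le C\Omega_t+P(t/2)\int_\sigma^\infty\varrho,$$
which is negligible.

By (5), the maximum of $|z(s)-P(s)/\omega|$ over these $s$ is negligible. Hence $z(s)\sim P(s)/\omega$ almost surely along integers. This extends to real $s$, because $z(s+u)\sim z(s)$ for $u\in[0,1]$ and $P$ is monotone.

**Step 4: discrete time.** We now have $ne^{-\tau_n}\sim z(\tau_n)=\tau_n^{-\alpha+o(1)}$, so $\tau_n-\log n=O(\log\log n)$. Let $t$ be the power of two with $t\le\tau_n<2t$, and put
$$\mathcal C_n=\{v:\tau_v\le\sqrt t\},\qquad \omega_n=\frac{P(\log n)}{nb_n}.$$
For large $n$ we have $\sum_v|p_v(\tau_n)-p_v(\log n)|\le\Omega_t$. Hence $\omega_n\to\omega$, which completes part 1. For part 2, use (10) and (11) at $s=\tau_n$ and divide by $nb_n$. ∎

## 5. Profile, arrival times and growth

Put
$$j_t=\lceil1/k(t)\rceil=t^{\alpha+o(1)},\qquad G(t)=k(t)R(j_t).$$
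By (9), almost surely $G$ is regularly varying with index $-\alpha$, and $b_{j_t}=o(G(t))$. We write $\sim_{\mathbb P}$ when a ratio tends to $1$ in probability.

**Lemma 7.** Let $\varphi(u)$ be either $e^{-u}/u$, or $e^{-u}1\{u\le x\}$ with $x\in(0,\infty]$. Put $Y_v=\xi_v\varphi(t\delta_v)$.

1. For deterministic integers $J=J(t)\ge j_t$, we have $\sum_{v>J}b_vY_v\sim_{\mathbb P}\langle\varphi\rangle k(t)R(J)$.
2. We have $\sum_{v\le j_t}b_vY_v=O_{\mathbb P}(b_{j_t})$. Moreover, for each $\varepsilon>0$,
$$\lim_{\eta\downarrow0}\limsup_{t\to\infty}\mathbb P\Big(\sum_{v\le\eta j_t}b_vY_v>\varepsilon b_{j_t}\Big)=0.$$

*Proof.* Fix $1<q<\min(2,\alpha)$ and $1/q<\beta<1$. By Lemma 5 and (4), a generic $Y$ satisfies $\mathbb EY\sim\langle\varphi\rangle k(t)$ and $\mathbb EY^q+\mathbb EY^{1/2}\le Ck(t)$.

For $v>J$, the weight $c_v=\min\{b_v/b_J,\,2(J/v)^\beta\}$ is $\mathcal H_v$-measurable. By (9) and Potter's bounds, with probability tending to one, $c_v=b_v/b_J$ for all $v>J$. Lemma 4 gives
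$$\mathbb E\Big|\sum_{v>J}c_v(Y_v-\mathbb EY)\Big|^q\le CJk(t). \tag{12}$$
Since $Jk(t)\ge1$, we obtain
$$\sum_{v>J}b_v(Y_v-\mathbb EY)=O_{\mathbb P}(k(t)Jb_J)=o_{\mathbb P}(k(t)R(J)).$$
This proves part 1.

For part 2, write $j=j_t$. By Potter's bounds there is a finite random $C_*$, not depending on $j$, with $b_v/b_j\le C_*(j/v)^{3/2}$ for $1\le v\le j$. For $\eta\le1$, subadditivity of the square root gives
$$\mathbb E\Big(\sum_{1\le v\le\eta j}(j/v)^{3/2}Y_v\Big)^{1/2}\le Ck(t)\sum_{1\le v\le\eta j}(j/v)^{3/4}\le C\eta^{1/4}. \tag{13}$$
The root's term decays exponentially, since $\delta_0>0$ almost surely, whereas $b_j=t^{-\alpha+o(1)}$. ∎

Apply Lemma 7 with $J=j_t$, first to $\varphi(u)=e^{-u}$ and then to $\varphi(u)=e^{-u}/u$. This gives
$$P(t)\sim_{\mathbb P}G(t),\qquad \int_t^\infty P(s)\,ds\sim_{\mathbb P}\frac{tG(t)}{\alpha-1}. \tag{14}$$
On the other hand, $b_v\sim P(\log v)/(\omega v)$ by Proposition 6. Summing gives $R(J)\sim\omega^{-1}\int_{\log J}^\infty P$ almost surely. So, along deterministic $J\to\infty$,
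$$Jb_J\sim_{\mathbb P}\frac{G(\log J)}\omega,\qquad R(J)\sim_{\mathbb P}\frac{(\log J)\,G(\log J)}{\omega(\alpha-1)}. \tag{15}$$
Since $G$ is regularly varying and $\log j_t\sim\alpha\log t$, we conclude that for fixed $y>0$,
$$\frac{R(\lfloor t^y\rfloor)}{R(j_t)}\xrightarrow{\mathbb P}\Big(\frac\alpha y\Big)^{\alpha-1},\qquad P(t)\sim_{\mathbb P}\frac{\alpha\log t}{\alpha-1}\,b_{j_t}. \tag{16}$$

**Proof of Theorem 2(a).** Let $t=\log n$. By Lemma 7, (14) and (16), for $x\in(0,\infty]$ and $\alpha<y<\infty$,
$$\sum_{v:\,t\delta_v\le x}\frac{p_v(t)}{P(t)}\xrightarrow{\mathbb P}\Gamma_\alpha(x),\qquad \sum_{v>t^y:\,t\delta_v\le x}\frac{p_v(t)}{P(t)}\xrightarrow{\mathbb P}\Gamma_\alpha(x)\Big(\frac\alpha y\Big)^{\alpha-1}.$$
For large $n$, all $v\le t^y$ lie in $\mathcal C_n$. So Proposition 6 gives the claim for $\alpha<y<\infty$. The case $y\le\alpha$ follows by monotonicity.

Now let $y=\infty$ and $x<\infty$. The vertices in $\mathcal C_n$ contribute $\omega\Gamma_\alpha(x)+o_{\mathbb P}(1)$. Since this holds for every $x$, those with $\delta_v<\varepsilon$ carry a proportion $\omega+o_{\mathbb P}(1)$ of all edges. By Theorem 1, the vertices outside $\mathcal C_n$ with $\delta_v<\varepsilon$ therefore carry a proportion $\pi(\delta<\varepsilon)+o_{\mathbb P}(1)$. Let $\varepsilon\downarrow0$. ∎

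**Proof of Theorem 2(d).** The almost sure statement is in Proposition 6. Write $\widetilde N(t)=e^{-t}N(t)$. Then $\widetilde N(t)\sim_{\mathbb P}G(t)/\omega=k(t)R(j_t)/\omega$, and (15) gives
$$\widetilde N(t)\sim_{\mathbb P}\frac{k(t)}\omega\cdot\frac{\alpha\log t}{\alpha-1}\cdot\alpha^{-\alpha}\,\widetilde N(\log t).$$
This is the stated limit. Iterate it $l$ times and use $\widetilde N(\ell_l)=k(\ell_l)\ell_l^{o(1)}$. ∎

## 6. The largest degrees

For large $T$ let $I=\{v:T^{\alpha/2}<v\le T^{2\alpha}\}$. We first remove the dependence between the relevant lives.

**Lemma 8.** On an extension of the probability space there are i.i.d. generic lives $(\Lambda'_v)_{v\in I}$, independent of $\mathcal H_{\min I}$, such that
$$\sum_{v\in I}b_v\sup_{t\ge T}|X_v(t)-X'_v(t)|=o_{\mathbb P}(T^{-5\alpha/4}).$$

*Proof.* Call a life, or its vertex, *special* if $\delta\le T^{-1/2}$. Define $\Lambda'_v$ as follows.

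* If $v^-$ is special, take a fresh generic life.
* If $v^-$ is not special and $v$ is special, take $\Lambda_v$.
* If neither is special, take a fresh generic life conditioned not to be special.

Let $\mathcal K_v$ be generated by $\mathcal H_v$, the packages of the special vertices $w<v$, and the fresh lives used before $v$. Each $\Lambda'_w$ with $w<v$ is $\mathcal K_v$-measurable. If $v^-$ is not special, its package is not among those revealed. The proof of (I1) then shows that $\Lambda_v$ is generic given $\mathcal K_v$. So $\Lambda'_v$ is generic given $\mathcal K_v$ whether or not $v^-$ is special. This proves the independence claims.

Vertices with a non-special parent contribute a mean error of at most $2H|I|e^{-\sqrt T}$. For the others, note that $\tau_{\max I}\le s:=3\alpha\log T$ with probability tending to one. Apply (8) to $\Psi=1\{\text{special}\}\int_0^se^{-u}dD(u)$ to get
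$$\mathbb E\sum_{v\ge1}b_v1\{v^-\text{ special},\ \tau_v\le s\}\le Cs\,V(T^{-1/2})=T^{-\alpha/2+o(1)}.$$
Given $\mathcal H_v$, the supremum in the lemma has mean at most $2k(T)$. So the terms with $v^-$ special and $\tau_v\le s$ have total mean at most $T^{-3\alpha/2+o(1)}$. ∎

We also need a counting estimate. For $Y\ge0$, the number of integers $v\in(A,B]$ with $v<Y$ is at most $Y$. It is at least $Y-\min(Y,A+1)-(Y-B)^+$. Hence
$$0\le\mathbb EY-\sum_{v\in I}\mathbb P(Y>v)\le2T^{\alpha/4}\,\mathbb EY^{1/2}+T^{-2\alpha}\,\mathbb EY^2.$$
Suppose $T\le t\le T^{6/5}$ and $0\le Y\le CX(t)/k(t)$. Then (6) gives, uniformly in such $t$ and $Y$,
$$\sum_{v\in I}\mathbb P(Y>v)=\mathbb EY+O(T^{-\alpha/5}). \tag{17}$$

**Proof of Theorem 2(b).** Let $t=T=\log n$ and $j=j_t$. By Proposition 6 and (16), uniformly in $v$,
$$\frac{\log\log n}{n}\,d_v(n)=(\kappa+o_{\mathbb P}(1))\frac{p_v(t)}{b_j}+o(1).$$
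So it suffices to show that $\{p_v(t)/b_j\}_v$ converges to a Poisson process with intensity $x^{-2}dx$.

Consider the independent points $\{jX'_v(t)/v\}_{v\in I}$, and fix $x>0$. Each point exceeds $x$ with probability $O(T^{-\alpha/2})$. By (17) with $Y=jX(t)/x$, the mean number of points above $x$ tends to $1/x$. By the Poisson limit theorem for null arrays, these points converge to the required process.

Now compare the two families. For $\eta j<v\le j/\eta$, (9) and Lemma 8 give, uniformly in $v$,
$$p_v(t)/b_j=(1+o(1))\,jX_v'(t)/v+o_{\mathbb P}(1).$$
It remains to show that the probability that either family has a point above $x$ with index outside this range vanishes as $t\to\infty$ and then $\eta\downarrow0$.

For $v\le\eta j$, this follows from Lemma 7 and from (13), which also holds for the primed lives. For $v>j/\eta$, with probability tending to one, both $b_v/b_j$ and $j/v$ are at most $2(j/v)^{3/4}$. By (6),
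$$\sum_{v>j/\eta}\mathbb P\big(2(j/v)^{3/4}X(t)>x\big)\le Cx^{-2}\eta^{1/2}.$$
This completes the proof. ∎

**Proof of Theorem 2(c).** Part (b) gives $\liminf\Delta_n/n=0$, and Proposition 6 gives $\limsup\Delta_n/n\le\omega$. Fix $\varepsilon>0$ and let
$$\mathcal W=\{\max_vp_v(t)\ge(1-\varepsilon)P(t)\text{ for infinitely many integers }t\}.$$
For $n=\lceil e^t\rceil$ we have $p_v(\log n)=(1+o(1))p_v(t)$ uniformly in $v$. By Proposition 6 it therefore suffices to prove $\mathbb P(\mathcal W)=1$.

Let $\mathcal D$ be the set of powers of two in $[T,T^{6/5}]$, so that $|\mathcal D|\sim\log T/(5\log2)$. Put $\chi=G(\log T)=T^{o(1)}$.

**Step 1: uniform bounds.** We claim there is a deterministic $C_1$ such that, with probability tending to one,
$$\chi/C_1\le vb_v\le C_1\chi\qquad\text{for all }v\in I, \tag{18}$$
$$\sum_{v\notin I}p_v(t)+\sum_{v\in I}b_v|X_v(t)-X'_v(t)|\le C_1\chi k(t)\log T\qquad\text{for all }t\in\mathcal D. \tag{19}$$
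The bound (18) follows from $vb_v\sim P(\log v)/\omega$, the monotonicity of $P$, and (14) at the two times $\frac\alpha2\log T$ and $2\alpha\log T$.

In (19), Lemma 8 handles the second sum, because $k(t)\ge T^{-6\alpha/5+o(1)}$.

For the indices above $J=\lfloor T^{2\alpha}\rfloor$, use (12) with $\varphi(u)=e^{-u}$. The sum there exceeds $Jk(t)$ with probability at most $C(Jk(t))^{1-q}$, which is polynomially small in $T$. By a union bound and (15), with probability tending to one,
$$\sum_{v>J}p_v(t)\le k(t)\big(R(J)+Jb_J\big)\le C\chi k(t)\log T\qquad\text{for all }t\in\mathcal D.$$

For the small indices, $\sup_v vb_v<\infty$ by (9). By (6),
$$\mathbb E\Big(\sum_{1\le v\le T^{\alpha/2}}\frac{X_v(t)}{v\,k(t)}\Big)^{1/2}\le Ck(t)^{1/2}T^{\alpha/4}\le T^{-\alpha/4+o(1)}.$$
So these indices contribute $O_{\mathbb P}(T^{-\alpha/4})\,k(t)$, uniformly in $t\in\mathcal D$. The root's term is exponentially small. This proves (19).

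**Step 2: an exceptional vertex appears with positive probability.** Fix $K\ge1$. For $v\in I$ and $t\in\mathcal D$ define
$$A_{v,t}=\{\tfrac12<t\delta'_v\le1,\ X'_v(t)>Kv\,k(t)\log T\},\qquad B_{v,t}=\Big\{\sum_{w\in I\setminus\{v\}}\frac{X'_w(t)}w\le4\alpha k(t)\log T\Big\}.$$
These two events are independent, and $\mathbb P(B_{v,t})\ge\frac12$ by Markov's inequality.

Apply (17) to $Y=X(t)1\{\frac12<t\delta\le1\}/(Kk(t)\log T)$, and compute $\mathbb EY$ by (4). Summing over $t\in\mathcal D$ gives
$$\Sigma_T:=\sum_{v,t}\mathbb P(A_{v,t})\ \to\ \Sigma:=\frac{\Gamma_\alpha(1)-\Gamma_\alpha(1/2)}{5K\log2}\in(0,\tfrac13).$$
The events $A_{v,t}$ are disjoint for equal $v$ and different $t$, and independent for different $v$. Let $\mathcal A_T=\bigcup_{v,t}(A_{v,t}\cap B_{v,t})$. By Bonferroni's inequality, for large $T$,
$$\mathbb P(\mathcal A_T)\ge\tfrac12\Sigma_T-\tfrac12\Sigma_T^2\ge\Sigma/4 .$$

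Suppose that $A_{v,t}\cap B_{v,t}$, (18) and (19) all hold. Put $u=\chi k(t)\log T$. Then
$$p_v(t)\ge(K/C_1-C_1)\,u,\qquad P(t)-p_v(t)\le(4\alpha+1)C_1u.$$
Choose $K$ so large that these inequalities imply $p_v(t)\ge(1-\varepsilon)P(t)$.

**Step 3: a zero–one argument.** Fix $i$ and $E\in\mathcal H_i$. For large $T$, Lemma 8 shows that $\mathcal A_T$ is independent of $E$. By Steps 1 and 2,
$$\mathbb P\big(E\cap\{\max_vp_v(t)\ge(1-\varepsilon)P(t)\text{ for some integer }t\ge T\}\big)\ge\mathbb P(E)\,\Sigma/4-o(1).$$
Letting $T\to\infty$ gives $\mathbb P(\mathcal W\mid\mathcal H_i)\ge\Sigma/4$ almost surely, for every $i$. The event $\mathcal W$ is determined by the weighted trees and the birth times, so it belongs to $\sigma(\bigcup_i\mathcal H_i)$. Lévy's zero–one law gives $1_{\mathcal W}\ge\Sigma/4$ almost surely. Hence $\mathbb P(\mathcal W)=1$. ∎
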